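\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\boldsymbol{\mathcal{A}}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\hS}{\widehat{\mathbf{\Sigma}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
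\newcommand{\bP}{\mathbf{P}}
\newcommand{\rc}{\mathrm{c}}

\title{A short proof of the coverage and volume guarantees\\ of Conformal Conditional Linear Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Henderson, Mazoyer and Gamboa on conformal prediction ellipsoids for multivariate regression. After a constant coordinate is added to the data, their score becomes a leverage. Coverage then follows, with the same radii, from the fact that leverages decrease when an observation is added. The limiting volumes follow from the law of large numbers, and the comparison with balls from a single lower bound on the volume of a prediction set. For the second ellipsoid, the argument also lowers the moment assumption from an order above four to order two, and gives almost sure convergence.
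\end{abstract}

\section{Introduction}

A prediction is more useful when it comes with a set that is likely to contain the true value. Conformal inference builds such a set around any trained predictor, assuming only that the data are exchangeable \cite{vovk,abb}. Formally, we are given a predictor $\widehat f:\R^k\to\R^\ell$, calibration pairs $(X_i,Y_i)_{i\le n}$ and a new input $X_{n+1}$. We look for a small set containing $Y_{n+1}$ with probability at least $1-\alpha$. Ranking the norms of the residuals $R_i=Y_i-\widehat f(X_i)$ produces a ball $B_\alpha^n$, which ignores all correlations in the data.

Henderson, Mazoyer and Gamboa \cite{hmg} rank instead the Mahalanobis norms of the vectors $(X_i,R_i)$, using a covariance estimate with ridge parameter $\lambda$ and no further splitting of the sample. They call the method conformal conditional linear expectation (CCLE). This paper gives a simpler proof of their main result \cite[Theorem 1.1]{hmg}. We state it here with its assumptions spelled out; the explicit forms are Theorem~\ref{thm:main} and Propositions~\ref{prop:limit} and~\ref{prop:compare}.

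\begin{theorem}\label{thm:intro}
Let $(X_i,Y_i)_{i\le n+1}$ be exchangeable, let $\alpha\in(1/(n+1),1)$ and let $\lambda\ge0$.
\begin{itemize}
\item There are two explicit ellipsoids $E_\alpha^n$ and $F_\alpha^n$ (possibly degenerate), computed from $(X_i,Y_i)_{i\le n}$ and $X_{n+1}$, each of which contains $Y_{n+1}$ with probability at least $1-\alpha$.
\item Suppose that the pairs are iid, and that $(X_1,R_1)$ has finite second moments and an elliptical density with a non-increasing generator. As $n\to\infty$, $\Vol(E_\alpha^n)$ converges in distribution, while $\Vol(F_\alpha^n)$ and $\Vol(B_\alpha^n)$ converge almost surely. The limits satisfy
\[
\Vol(F_\alpha^\infty)\le\Vol(B_\alpha^\infty)\ \text{ if }\lambda=0,
\qquad
\Vol(E_\alpha^\infty)\le\Vol(B_\alpha^\infty)\ \text{ a.s. if \eqref{eq:tradeoff} holds.}
\]
\end{itemize}
\end{theorem}

Condition \eqref{eq:tradeoff} is the trade-off condition of \cite[Proposition 4.9]{hmg}, with the same range of $\lambda$. The proof differs from the original in three places.
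\begin{enumerate}
\item \emph{Coverage.} In \cite{hmg} the data are centered, so the test point alters every row of the data matrix. Four matrix lemmas (B.2 to B.5 there) are needed to follow its effect. We do not center, and work with the vectors $(1,X_i,R_i)$. The test point then adds a single term to a Gram matrix, and each radius is obtained by solving one scalar inequality.
\item \emph{Convergence.} In these coordinates, every calibration statistic is a quadratic form whose matrix converges. One elementary lemma therefore handles both ellipsoids and the ball. It replaces the empirical characteristic functions of \cite[Lemma B.6]{hmg}, and a maximal inequality which required a moment of order greater than four.
\item \emph{Comparison.} We bound from below the volume of any set of probability $1-\alpha$. Both comparisons follow, without computing the law of $\|R_1\|^2$ and without eigenvalue interlacing.
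\end{enumerate}

Let us say where the ingredients come from. Ellipsoidal conformal sets appear in \cite{johnstone,messoudi}. The two ellipsoids studied here are due to \cite{hmg}, as is the idea of discarding a negative term in the calibration scores. Enlarging a full conformal set in such a way is a known device \cite{lrw,ndiaye,rcl}. The authors of \cite{hmg} also point out, in their Appendix A.1, that their score resembles a leverage, apart from the centering. That centering is equivalent to an intercept is classical in regression diagnostics \cite{hoaglin,rousseeuw}.

Two earlier arguments are close to our coverage proof. Stellato, Van Parys and Goulart \cite{stellato}, extending \cite{saw}, combine the symmetry of the sample with the Sherman--Morrison formula to bound the Mahalanobis distance of a new point. Their threshold is deterministic, of Chebyshev type. Tebjou, Frehse and Chamroukhi \cite{tebjou} use the same formula to compute full conformal scores built on the Christoffel polynomial, which in degree one is proportional to our leverage with $\lambda=0$. Finally, the volume bound is the bathtub principle \cite[Theorem 1.14]{lieb}, whose use in this problem is credited to F.~Barthe in \cite{hmg}. The tools are thus all standard, and our contribution is the shorter route. No result of \cite{hmg} is used in the proofs.

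Section~\ref{sec:bg} recalls the rank inequality of conformal inference. Section~\ref{sec:score} presents the ellipsoids and their coverage, and Section~\ref{sec:asymp} their volumes. Three elementary lemmas are stated in Appendix~\ref{app:lemmas}, and Appendix~\ref{app:proofs} contains all the proofs.

\section{Background for conformal inference}\label{sec:bg}

Throughout, $\widehat f$ is deterministic and $\alpha\in(1/(n+1),1)$, so that $n_\alpha\coloneqq\lceil(1-\alpha)(n+1)\rceil$ lies in $\{1,\dots,n\}$. We write $Q_n(a_i)$ for the $n_\alpha$-th smallest of the numbers $a_1,\dots,a_n$. This quantity is non-decreasing in each $a_i$, and it commutes with increasing affine maps. Exchangeability is used only through the following standard fact.

\begin{lemma}\label{lem:rank}
If $s_1,\dots,s_{n+1}$ are exchangeable real random variables, then $\Pb(s_{n+1}\le Q_n(s_i))\ge1-\alpha$.
\end{lemma}

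The choice $s_i=\|R_i\|^2$ gives the set $B_\alpha^n=\widehat f(X_{n+1})+\cB_\alpha^n$, where $\cB_\alpha^n$ is the closed centered ball of squared radius $Q_n(\|R_i\|^2)$.

\section{The leverage score and main results}\label{sec:score}

\subsection{Notations}

Let $k\ge0$, $\ell\ge1$, $p=k+\ell$ and $V_i=(X_i,R_i)\in\R^p$. Vectors are columns, and $(x,y)$ denotes $x$ stacked above $y$. The blocks of a partitioned matrix $\bM$ are written $\bM^{ab}$, and its Schur complement is $\bM/\bM^{11}=\bM^{22}-\bM^{21}(\bM^{11})^{-1}\bM^{12}$. Matrices of size $p$ are partitioned according to $p=k+\ell$. Symmetric matrices are ordered by $\preccurlyeq$ in the usual way, and $v_\ell$ is the volume of the unit ball of $\R^\ell$.

Let $\overline V_n=(\overline X_n,\overline R_n)$ be the mean of $V_1,\dots,V_n$, and let
\[
\hS=\frac1n\sum_{i=1}^n(V_i-\overline V_n)(V_i-\overline V_n)^\top+\lambda\bI_p .
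\]
This matrix is invertible if $\lambda>0$. Whenever it is invertible, we set, for $i,j\le n+1$,
\[
D_i=(V_i-\overline V_n)^\top\hS^{-1}(V_i-\overline V_n),\qquad
D^X_{i,j}=(X_i-\overline X_n)^\top(\hS^{11})^{-1}(X_j-\overline X_n),\qquad D_i^X=D_{i,i}^X .
\]

\subsection{The two ellipsoids: main theorem}

The two ellipsoids have the same matrix and the same center,
\[
\bA_n=\hS/\hS^{11},\qquad Z_0^n=\overline R_n+\hS^{21}(\hS^{11})^{-1}(X_{n+1}-\overline X_n).
\]
Their radii are expressed through
\[
t_n=1+\frac{1+D^X_{n+1}}{n},\qquad
D_i'=D_i-D_i^X+\frac{(1+D^X_{i,n+1})^2}{nt_n},\qquad
q_{n,\alpha}=Q_n(D_i),\qquad q'_{n,\alpha}=Q_n(D_i').
\]
Neither the matrix, the center nor the radii below involve $Y_{n+1}$.

\begin{theorem}[Theorems 3.1 and 3.6 of \cite{hmg}]\label{thm:main}
Let $(X_i,Y_i)_{i\le n+1}$ be exchangeable. Define $\cE_\alpha^n$ and $\cF_\alpha^n$ as the set
$\{z\in\R^\ell:(z-Z_0^n)^\top\bA_n^{-1}(z-Z_0^n)\le\rho\}$, where $\rho$ is respectively
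\begin{align}
\rho_{n,\alpha}&=\frac{q_{n,\alpha}+1}{1-(q_{n,\alpha}+1)/n}-1-D^X_{n+1} &&\text{if } q_{n,\alpha}<n-1,\label{eq:rho}\\
\rho'_{n,\alpha}&=\frac{t_n^2\,q'_{n,\alpha}}{1-t_nq'_{n,\alpha}/n} &&\text{if } t_nq'_{n,\alpha}<n.\label{eq:rhoprime}
\end{align}
If its condition fails, or if $\hS$ is singular, take the set to be $\R^\ell$. Then
\[
\Pb(R_{n+1}\in\cE_\alpha^n)\ge1-\alpha\qquad\text{and}\qquad\Pb(R_{n+1}\in\cF_\alpha^n)\ge1-\alpha .
\]
\end{theorem}

The sets of Theorem~\ref{thm:intro} are $E_\alpha^n=\widehat f(X_{n+1})+\cE_\alpha^n$ and $F_\alpha^n=\widehat f(X_{n+1})+\cF_\alpha^n$. Identity \eqref{eq:schur} below gives $D_i\ge D_i^X$, so $\rho'_{n,\alpha}\ge0$ and $F_\alpha^n$ is never empty.

\begin{remark}[Correspondence of notations]
These are exactly the ellipsoids of \cite{hmg}. The quantities defined there read $np_{i,n}=D_i$, $n(\bP^{XX}_{n,\lambda})_{ii}=D_i^X$, $d_n^X=D^X_{n+1}/(n+1)$ and $(b_X^n)_i=(1+D^X_{i,n+1})/\sqrt{n(n+1)}$ for $i\le n$. Hence $t_n=\frac{n+1}{n}(1+d_n^X)$ and $np'_{i,n}=D_i'$.
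\end{remark}

\subsection{From the leverage score to the ellipsoids}

Set $U_i=(1,V_i)$ and $U_i^X=(1,X_i)$, and introduce the Gram matrices
\[
\bG=\sum_{i=1}^nU_iU_i^\top+n\lambda\,\diag(0,\bI_p),\qquad \bG_+=\bG+U_{n+1}U_{n+1}^\top .
\]
Let $\bH$ and $\bH_+=\bH+U^X_{n+1}(U^X_{n+1})^\top$ be their upper left blocks of size $k+1$. Our scores are the leverages
\[
S_i=U_i^\top\bG_+^{-1}U_i,\qquad S_i^X=(U_i^X)^\top\bH_+^{-1}U_i^X\qquad(i\le n+1),
\]
all set to $0$ if $\bG_+$ is singular. As $\bG_+$ is a symmetric function of $V_1,\dots,V_{n+1}$, both $(S_i)_i$ and $(S_i-S_i^X)_i$ are exchangeable. The next lemma bounds the calibration scores and evaluates the test scores.

\begin{lemma}\label{lem:lev}
Suppose that $\hS$ is invertible, and let $\Delta=(R_{n+1}-Z_0^n)^\top\bA_n^{-1}(R_{n+1}-Z_0^n)$. Then $\bG$ is positive definite and, for $i\le n$,
\begin{gather}
nS_i\le nU_i^\top\bG^{-1}U_i=1+D_i,\qquad nU_i^\top\bG^{-1}U_i-nS_i^X=D_i',\label{eq:calib}\\
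S_{n+1}=1-\frac1{t_n+\Delta/n},\qquad S^X_{n+1}=1-\frac1{t_n}.\label{eq:test}
\end{gather}
\end{lemma}

Theorem~\ref{thm:main} follows by inserting these relations in Lemma~\ref{lem:rank} and solving for $\Delta$.

\section{Asymptotic analysis}\label{sec:asymp}

\subsection{The asymptotic ellipsoids}

Now let $V_1,V_2,\dots$ be iid with mean $\mu=(\mu_X,\mu_R)$ and covariance $\bS$, and assume that $\bS_\lambda=\bS+\lambda\bI_p$ is invertible. Write $V_\rc=(X_\rc,R_\rc)=V_1-\mu$ and
\[
\bA_{\infty,\lambda}=\bS_\lambda/\bS_\lambda^{11},\qquad \bC_\lambda=\big(-\bS^{21}(\bS_\lambda^{11})^{-1}\ \ \ \bI_\ell\big).
\]
The limits involve the random variables
\[
\xi^\cE=V_\rc^\top\bS_\lambda^{-1}V_\rc,\qquad
\xi^X=X_\rc^\top(\bS_\lambda^{11})^{-1}X_\rc,\qquad
\xi^\cF=\xi^\cE-\xi^X=\|\bA_{\infty,\lambda}^{-1/2}\bC_\lambda V_\rc\|^2,\qquad
\xi^\cB=\|R_1\|^2,
\]
where the second expression of $\xi^\cF$ comes from \eqref{eq:schur}. Let $q_\beta(\xi)=\inf\{r:\Pb(\xi\le r)\ge\beta\}$. We call $\xi$ \emph{regular} if $\beta\mapsto q_\beta(\xi)$ is continuous at $1-\alpha$, and we write $q^\cE,q^\cF,q^\cB$ for the quantiles of order $1-\alpha$ of $\xi^\cE,\xi^\cF,\xi^\cB$.

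Let $\cE_\alpha^\infty$ and $\cF_\alpha^\infty$ be the ellipsoids with center $\mu_R+\bS^{21}(\bS_\lambda^{11})^{-1}X_\rc$, matrix $\bA_{\infty,\lambda}$, and squared radii $q^\cE-\xi^X$ and $q^\cF$ respectively. Let $\cB_\alpha^\infty$ be the closed centered ball of squared radius $q^\cB$. Their volumes are the limits appearing in Theorem~\ref{thm:intro}.

\begin{proposition}\label{prop:limit}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item If $\xi^\cE$ is regular, then $\Vol(\cE_\alpha^n)\to\Vol(\cE_\alpha^\infty)=v_\ell\det(\bA_{\infty,\lambda})^{1/2}(q^\cE-\xi^X)_+^{\ell/2}$ in distribution.
\item If $\xi^\cF$ is regular, then $\Vol(\cF_\alpha^n)\to\Vol(\cF_\alpha^\infty)=v_\ell\det(\bA_{\infty,\lambda})^{1/2}(q^\cF)^{\ell/2}$ a.s.
\item If $\xi^\cB$ is regular, then $\Vol(\cB_\alpha^n)\to\Vol(\cB_\alpha^\infty)=v_\ell(q^\cB)^{\ell/2}$ a.s.
\end{enumerate}
\end{proposition}

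These are the volume limits of \cite[Propositions 4.1, 4.3 and 4.6]{hmg}. The second is proved there in probability, under the extra assumption that $\mathbb E\|X_1\|^{s}<\infty$ for some $s>4$. The regularity of $\xi^\cF$ is not listed in that statement, although its proof needs it too. In the elliptical setting below, regularity is automatic.

\subsection{Comparison with the norm residual score}

Assume that $\bS$ is positive definite and that $V_1$ has the density
\begin{equation}\label{eq:ell}
v\mapsto g\big((v-\mu)^\top\bS^{-1}(v-\mu)\big),\qquad g:\R_+\to\R_+\text{ non-increasing}.
\end{equation}
The dispersion matrix of a square integrable elliptical law is proportional to its covariance, so taking it equal to $\bS$ only rescales $g$. The monotonicity of $g$ is the hypothesis of \cite[Proposition 4.7]{hmg}, on which both comparisons of that paper rest. Let $T=(T_1,\dots,T_p)=\bS^{-1/2}V_\rc$ and
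\[
\kappa_d=q_{1-\alpha}(T_1^2+\dots+T_d^2)>0,\qquad
c_\alpha(k,\ell)=\frac{\kappa_p}{\kappa_\ell},\qquad
\tau(\lambda)=\bigg(\frac{\det\bA_{\infty,\lambda}}{\det\bS^{22}}\bigg)^{1/\ell}.
\]

\begin{proposition}\label{prop:compare}
Under \eqref{eq:ell}, the variables $\xi^\cE,\xi^\cF,\xi^\cB$ are regular and, for every $\lambda\ge0$,
\begin{equation}\label{eq:compare}
\Vol(\cF_\alpha^\infty)\le\tau(\lambda)^{\ell/2}\,\Vol(\cB_\alpha^\infty),\qquad
\Vol(\cE_\alpha^\infty)\le\big(c_\alpha(k,\ell)\tau(\lambda)\big)^{\ell/2}\,\Vol(\cB_\alpha^\infty).
\end{equation}
The function $\tau$ is continuous, strictly increasing and unbounded, and $\tau(0)\le1$.
\end{proposition}

For $\lambda=0$, the first inequality gives $\Vol(\cF_\alpha^\infty)\le\Vol(\cB_\alpha^\infty)$, which is \cite[Proposition 4.10]{hmg}. The second gives $\Vol(\cE_\alpha^\infty)\le\Vol(\cB_\alpha^\infty)$ as soon as
\begin{equation}\label{eq:tradeoff}
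c_\alpha(k,\ell)\,\tau(\lambda)\le1 .
\end{equation}
If this holds at $\lambda=0$, then it holds exactly on $[0,\lambda_0]$, where $\lambda_0\ge 0$ is the unique solution of $c_\alpha(k,\ell)\tau(\lambda_0)=1$. Moreover, $\lambda_0>0$ if the inequality at $0$ is strict. This is \cite[Proposition 4.9]{hmg}. When $k=0$ and $\lambda=0$, both factors in \eqref{eq:tradeoff} equal $1$, which gives the volume statement of \cite[Proposition 4.7]{hmg}. Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:limit}, this establishes Theorem~\ref{thm:intro}.

\begin{remark}[Heavy tails]
The proof of Proposition~\ref{prop:compare} uses no moments. It remains valid when $\mu$ and $\bS$ are only the location and dispersion parameters in \eqref{eq:ell}, the limit sets being defined by the same formulas.
\end{remark}

\section{Conclusion}

We have recovered the main theorem of \cite{hmg}, for both ellipsoids and with the same constants, by reading the CCLE score as a leverage with an intercept. The same representation shows that second moments suffice for the volumes to converge. Their convergence under infinite variance, which the simulations of \cite{hmg} suggest for the first ellipsoid, is not addressed here.

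\appendix

\section{Technical lemmas}\label{app:lemmas}

The first lemma collects the Schur complement and Sherman--Morrison formulas.

\begin{lemma}\label{lem:alg}
Let $\bM$ be a symmetric partitioned matrix with $\bM^{11}$ positive definite, and let $\bC=\big(-\bM^{21}(\bM^{11})^{-1}\ \ \bI\big)$. Then $\bC\bM\bC^\top=\bM/\bM^{11}$, and $\bM$ is positive definite if and only if $\bM/\bM^{11}$ is. In that case, for all $v=(x,y)$ and $v'=(x',y')$,
\begin{align}
v^\top\bM^{-1}v'&=x^\top(\bM^{11})^{-1}x'+(\bC v)^\top(\bM/\bM^{11})^{-1}\bC v',\label{eq:schur}\\
y^\top(\bM/\bM^{11})y&=\min_x\ (x,y)^\top\bM(x,y).\label{eq:min}
\end{align}
For any positive definite $\bM$ and any vectors $u,v$,
\begin{equation}\label{eq:sm}
v^\top(\bM+uu^\top)^{-1}v=v^\top\bM^{-1}v-\frac{(v^\top\bM^{-1}u)^2}{1+u^\top\bM^{-1}u}.
\end{equation}
\end{lemma}

The second is a bracketing argument for empirical quantiles. The matrices $\bM_n$ may depend on the sample in any way.

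\begin{lemma}\label{lem:quant}
Let $U_1,U_2,\dots$ be iid random vectors, and let $\bM_n$ be random symmetric matrices converging a.s.\ to a deterministic matrix $\bM$. If $\xi=U_1^\top\bM U_1$ is regular, then $Q_n(U_i^\top\bM_nU_i)\to q_{1-\alpha}(\xi)$ a.s.
\end{lemma}

The third is the bathtub principle.

\begin{lemma}\label{lem:bath}
Let $W\in\R^\ell$ have a density $\phi(\|w\|)$ with $\phi$ non-increasing. If $\cK$ is a Borel set of volume $v_\ell r^\ell$, then $\Pb(W\in\cK)\le\Pb(\|W\|\le r)$.
\end{lemma}

Taking $\cK=\{w:\sum_i\delta_i(w_i+s_i)^2\le r^2\}$ with $\prod_i\delta_i=1$ gives the remaining assertion of \cite[Proposition 4.7]{hmg}.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
Let $\mathbf L$ be the invertible matrix with block rows $(\bI\ \ \mathbf 0)$ and $\bC$. Multiplying out gives $\mathbf L\bM\mathbf L^\top=\diag(\bM^{11},\bM/\bM^{11})$. This proves the first two claims, and inverting it gives \eqref{eq:schur}. For fixed $y$, the vectors $(x,y)$ are exactly the vectors $\mathbf L^\top(a,y)$ with $a$ arbitrary, whence \eqref{eq:min}. For \eqref{eq:sm}, the product of $\bM+uu^\top$ with $\bM^{-1}-\bM^{-1}uu^\top\bM^{-1}/(1+u^\top\bM^{-1}u)$ is the identity.
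\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
Let $q=q_{1-\alpha}(\xi)$ and $\varepsilon>0$. By the definition of $q$ and by regularity,
$\Pb(\xi\le q-\varepsilon)<1-\alpha<\Pb(\xi<q+\varepsilon)$.
Set $\xi_i^\pm=U_i^\top\bM U_i\pm\delta\|U_i\|^2$. By monotone convergence, we can fix $\delta>0$ so small that
\[
\Pb(\xi_1^-\le q-\varepsilon)<1-\alpha<\Pb(\xi_1^+<q+\varepsilon).
\]
Apply the strong law of large numbers to the indicators of these two events. Since $n_\alpha/n\to1-\alpha$, almost surely $Q_n(\xi_i^-)>q-\varepsilon$ and $Q_n(\xi_i^+)<q+\varepsilon$ for large $n$. For large $n$ the operator norm of $\bM_n-\bM$ is also at most $\delta$, so that $\xi_i^-\le U_i^\top\bM_nU_i\le\xi_i^+$ for all $i$. Hence $|Q_n(U_i^\top\bM_nU_i)-q|<\varepsilon$ eventually, almost surely. Let $\varepsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bath}]
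The case $r=0$ is trivial. For $r>0$, $\phi(r)$ is finite, and
$(\mathbf 1_{\|w\|\le r}-\mathbf 1_{w\in\cK})(\phi(\|w\|)-\phi(r))\ge0$ for every $w$. Integrate over $w$. The terms in $\phi(r)$ cancel because the two sets have the same volume.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Call an index $j\le n+1$ low if fewer than $n_\alpha$ of the scores are strictly smaller than $s_j$. At least $n_\alpha$ indices are low, and all indices are equally likely to be low. So $n+1$ is low with probability at least $n_\alpha/(n+1)\ge1-\alpha$. This is the event $s_{n+1}\le Q_n(s_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lev}]
The upper left entry of $\bG/n$ is $1$, the rest of its first column is $\overline V_n$, and the Schur complement of that entry is $\hS$. The same holds for $\bH/n$ with $\overline X_n$ and $\hS^{11}$. By Lemma~\ref{lem:alg}, both matrices are positive definite, and for $i,j\le n+1$,
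\[
nU_i^\top\bG^{-1}U_i=1+D_i,\qquad n(U_i^X)^\top\bH^{-1}U_j^X=1+D^X_{i,j}.
\]
Applied to $\hS$, identity \eqref{eq:schur} gives $D_{n+1}=D^X_{n+1}+\Delta$. Therefore
\[
1+U_{n+1}^\top\bG^{-1}U_{n+1}=t_n+\Delta/n,\qquad 1+(U^X_{n+1})^\top\bH^{-1}U^X_{n+1}=t_n .
\]
Now apply \eqref{eq:sm} to $\bG_+$ and $\bH_+$. For $i\le n$, it gives $S_i\le U_i^\top\bG^{-1}U_i$ and $nS_i^X=1+D_i^X-(1+D^X_{i,n+1})^2/(nt_n)$, hence \eqref{eq:calib}. For $v=u$, its right-hand side is $1-1/(1+u^\top\bM^{-1}u)$, hence \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rank}, each of the events
\[
S_{n+1}\le Q_n(S_i),\qquad S_{n+1}-S^X_{n+1}\le Q_n(S_i-S_i^X)
\]
has probability at least $1-\alpha$. We show that they imply $R_{n+1}\in\cE_\alpha^n$ and $R_{n+1}\in\cF_\alpha^n$ respectively. There is nothing to prove when the set is $\R^\ell$, so we may assume that $\hS$ is invertible and that the condition in \eqref{eq:rho}, respectively \eqref{eq:rhoprime}, holds. By Lemma~\ref{lem:lev}, the two events imply respectively
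\[
1-\frac1{t_n+\Delta/n}\le\frac{q_{n,\alpha}+1}{n},\qquad
\frac1{t_n}-\frac1{t_n+\Delta/n}\le\frac{q'_{n,\alpha}}{n}.
\]
Solving for $\Delta$, and using $nt_n=n+1+D^X_{n+1}$ in the first case, we get respectively
\[
\Delta\le\frac{n}{1-(q_{n,\alpha}+1)/n}-nt_n=\rho_{n,\alpha},\qquad
\Delta\le\frac{nt_n}{1-t_nq'_{n,\alpha}/n}-nt_n=\rho'_{n,\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By the strong law, almost surely $\overline V_n\to\mu$ and $\hS\to\bS_\lambda$. So $\hS$ is eventually invertible and $\bA_n\to\bA_{\infty,\lambda}$. Likewise, $\bG/n$ tends to $\bG_\infty=\mathbb E[U_1U_1^\top]+\lambda\,\diag(0,\bI_p)$, and both $\bH/n$ and $\bH_+/n$ tend to the corresponding block $\bH_\infty$. As in the proof of Lemma~\ref{lem:lev}, these limits are positive definite, with
\[
U_1^\top\bG_\infty^{-1}U_1=1+\xi^\cE,\qquad (U_1^X)^\top\bH_\infty^{-1}U_1^X=1+\xi^X .
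\]
By \eqref{eq:calib}, for $i\le n$,
\[
1+D_i=U_i^\top(\bG/n)^{-1}U_i,\qquad
D_i'=U_i^\top\Big[(\bG/n)^{-1}-\diag\big((\bH_+/n)^{-1},\mathbf 0\big)\Big]U_i ,
\]
and $\|R_i\|^2=R_i^\top\bI_\ell R_i$. Under the respective regularity assumptions, Lemma~\ref{lem:quant} therefore gives
\[
q_{n,\alpha}\to q^\cE,\qquad q'_{n,\alpha}\to q^\cF,\qquad Q_n(\|R_i\|^2)\to q^\cB\qquad\text{a.s.}
\]
The last limit proves item 3. For item 2, note that $t_n-1=\mathrm{Tr}\big[(\bH/n)^{-1}(\bH_+/n-\bH/n)\big]\to0$ a.s. Thus \eqref{eq:rhoprime} eventually applies, and $\rho'_{n,\alpha}\to q^\cF$ a.s.

For item 1, \eqref{eq:rho} eventually applies, and $\rho_{n,\alpha}+D^X_{n+1}\to q^\cE$ a.s. Since $X_{n+1}$ has the law of $X_1$, Slutsky's lemma gives $D^X_{n+1}\to\xi^X$ in distribution. A second application of it, to $v_\ell\det(\bA_n)^{1/2}(\rho_{n,\alpha})_+^{\ell/2}$, concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
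\emph{Regularity.} As $g$ is non-increasing, the support of $V_1$ is a solid ellipsoid or $\R^p$, hence connected. The law of any continuous real function of $V_1$ therefore has an interval as its support, and so has a continuous quantile function on $(0,1)$.

The rest of the proof uses the rotation invariance of $T$: if $\bP$ is a $d\times p$ matrix with orthonormal rows, then $\bP T$ has the law of $(T_1,\dots,T_d)$.

\emph{The ellipsoids.} Let $\bN$ be a $d\times p$ matrix with $\bN\bS_\lambda\bN^\top=\bI_d$. Then $\bN\bS\bN^\top\preccurlyeq\bI_d$, so the singular value decomposition writes $\bN\bS^{1/2}$ as a $d\times d$ contraction times such a matrix $\bP$. Hence $\|\bN V_\rc\|\le\|\bP T\|$, and $q_{1-\alpha}(\|\bN V_\rc\|^2)\le\kappa_d$. The choices $\bN=\bS_\lambda^{-1/2}$ and $\bN=\bA_{\infty,\lambda}^{-1/2}\bC_\lambda$ (admissible by Lemma~\ref{lem:alg}) give
\begin{equation}\label{eq:upper}
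q^\cE\le\kappa_p,\qquad q^\cF\le\kappa_\ell .
\end{equation}

\emph{The ball.} The vector $W=(\bS^{22})^{-1/2}R_\rc$ equals $\bP T$ with $\bP=(\bS^{22})^{-1/2}(\mathbf 0\ \ \bI_\ell)\bS^{1/2}$, whose rows are orthonormal. So $W$ has the law of $(T_1,\dots,T_\ell)$. Its density is proportional to $\int_{\R^k}g(\|w\|^2+\|x\|^2)\,\mathrm dx$, which is non-increasing in $\|w\|$. The set $\cK=(\bS^{22})^{-1/2}(\cB_\alpha^\infty-\mu_R)$ contains $W$ with probability at least $1-\alpha$. If its volume is $v_\ell r^\ell$, Lemma~\ref{lem:bath} gives $\Pb(\|W\|^2\le r^2)\ge1-\alpha$, that is, $r^2\ge\kappa_\ell$. Thus
\begin{equation}\label{eq:lower}
\Vol(\cB_\alpha^\infty)\ge v_\ell\det(\bS^{22})^{1/2}\kappa_\ell^{\ell/2}.
\end{equation}
Since $\xi^X\ge0$, inserting \eqref{eq:upper} and \eqref{eq:lower} in the volume formulas of Proposition~\ref{prop:limit} yields \eqref{eq:compare}.

\emph{The function $\tau$.} Continuity is clear. By \eqref{eq:min}, $\bA_{\infty,0}\preccurlyeq\bS^{22}$ and $\bA_{\infty,\lambda}+s\bI_\ell\preccurlyeq\bA_{\infty,\lambda+s}$ for $s>0$. Taking determinants shows that $\tau(0)\le1$ and that $\tau$ increases strictly to infinity.
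\end{proof}

\end{document}
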